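\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[P\'olya's inequality]{P\'olya's inequality for differential operators\\ with constant coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
P\'olya's inequality bounds the number of Dirichlet eigenvalues by the corresponding phase volume. It is proved here for an arbitrary real polynomial in the Laplace operator on an arbitrary simply connected plane domain of finite area. The classically allowed momenta may fill any finite union of concentric annuli. This gives sharp bounds for a clamped plate under compression and for the real transmission eigenvalues of a homogeneous star-shaped medium. In the second part of the paper the inequality is shown to be false for elliptic systems with constant coefficients. For a triangle the optimal excess factor equals $3/2$, and for simply connected domains it can be arbitrarily large.
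\end{abstract}

\maketitle

\section{Introduction}

{\bf 1.1.}
P\'olya conjectured that the number of Dirichlet eigenvalues of $-\Delta$ in a domain $\Omega\subset\R^2$ not exceeding $\lambda$ is at most $\lambda|\Omega|/4\pi$, and he proved this for domains tiling the plane \cite{Pol}. The disk was treated in \cite{FLPS}. Recently Tang and Wang \cite{TW} (see also \cite{Baur}) proved the conjecture for all bounded simply connected domains.

Since $\lambda|\Omega|/4\pi$ is a phase volume, the same question can be asked about every elliptic operator $H=\sigma(D)$, $D=-i\nabla$, with constant coefficients and Dirichlet conditions. Let $N(\lambda)$ be the number of its eigenvalues not exceeding $\lambda$. Is it true that
\begin{equation}\label{eq:P}
N(\lambda)\le (2\pi)^{-2}\,|\Omega|\;|\{\xi\in\R^2:\sigma(\xi)<\lambda\}|\ ?
\end{equation}
For a system, a point $\xi$ is counted as many times as the matrix $\sigma(\xi)$ has eigenvalues below $\lambda$. Higher order versions of P\'olya's problem were studied, for example, in \cite{LP,KKT}.

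Inequality \eqref{eq:P} holds if the translates of $\Omega$ by a lattice tile the plane. For general domains it holds after integration over $\lambda$ (see \cite{Ber,LY,Lap}), which yields \eqref{eq:P} with an excess factor. It can fail for fractional powers of $-\Delta$, which are not differential operators \cite{KLS}.

\medskip

{\bf 1.2.}
In this paper we solve the problem for all scalar differential operators invariant under the motions of the plane, in the class of simply connected domains. These operators are $H=p(-\Delta)$, where $p$ is a non-constant real polynomial with positive leading coefficient. We prove (Theorem~\ref{main}) that
\begin{equation}\label{eq:main}
N(\lambda)\le \frac{|\Omega|}{4\pi}\,\big|\{E>0:p(E)<\lambda\}\big|
\end{equation}
for all $\lambda$ and all simply connected domains of finite area. No regularity of the boundary is assumed.

If $p$ is convex and increasing, then \eqref{eq:main} follows from \cite{TW} by Jensen's inequality. The difficulty appears when the set of allowed momenta is not a disk. This happens already for the clamped plate under compression, $H=\Delta^2+\tau\Delta$ with $\tau>0$. For $-\tau^2/4<\lambda<0$ the allowed set is an annulus. A comparison with the Laplace operator replaces it by the outer disk, and for a narrow annulus the integrated inequality loses the factor $\sqrt3$.

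The same fourth order operator arises in scattering by a medium with a constant refractive index $n>1$. Its real transmission eigenvalues $k_j$ exist \cite{CGH} and obey the estimate $k_1^2\ge\lambda_1/n$, where $\lambda_1$ is the first Dirichlet eigenvalue of $-\Delta$ (see \cite{CPS}). A Weyl law for their signed counting function was found in \cite{LV}. We show (Theorem~\ref{trans}) that in every bounded star-shaped domain
\[
k_j^2\ge \frac{4\pi j}{(n-1)|\Omega|},\qquad j=1,2,\ldots,
\]
and that the constant is optimal.

For systems the answer is negative, even for operators $-\Delta+A_1D_1+A_2D_2+A_0$ with Hermitian matrices $A_j$. Although a triangle tiles the plane, the smallest factor which makes \eqref{eq:P} true on it for all such operators is $3/2$. No factor serves all simply connected domains (Theorem~\ref{syst}).

We do not prove \eqref{eq:main} for domains with holes, and we leave \eqref{eq:P} open for general anisotropic scalar operators.

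\medskip

{\bf 1.3.}
Tang and Wang transport vectors along the boundary by means of the unilateral shift. Its self-commutator has rank one, and therefore the total phase of the resulting monodromy is proportional to the area. We borrow this mechanism from \cite{TW}. There and in \cite{Baur} the phases are tied to Dirichlet eigenvalues through solutions of the Helmholtz equation. We use instead an identity for quadratic forms on $C_0^\infty(\Omega)$, in which the shift can be any operator with a non-negative trace class self-commutator. This identity is derived in Section~2.

In Section~3 we construct a suitable operator for a given polynomial $p$. The positive zeros of $p-\lambda$, which correspond to oscillating solutions, are encoded in a perturbation determinant. The other zeros correspond to evanescent solutions; we show that they can be included without changing the trace of the self-commutator. Section~4 is devoted to operators of the fourth order and Section~5 to systems.

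\section{An estimate for negative subspaces}

{\bf 2.1.}
Scalar products are linear in the first argument. We begin with a first order equation on an interval, where $D=-id/ds$. The argument with eigenphases in the next proof is classical (see, e.g., \cite{At}).

\begin{lemma}\label{ode}
Let $R(s):\mathcal G\to\mathcal H$, $0\le s\le1$, be a continuous family of Hilbert--Schmidt operators, and let $\Lambda=RR^*$. Let $\mathcal L$ be a finite-dimensional space of pairs $\psi\in C^1([0,1];\mathcal H)$, $f\in C([0,1];\mathcal G)$ such that
\begin{equation}\label{eq:ode}
(D-\Lambda)\psi=Rf,\qquad \psi(0)=\psi(1)=0 .
\end{equation}
Suppose that
\[
\int_0^1\big(\|f\|^2+\Re\la Rf,\psi\ra\big)\,ds<0
\]
for all non-zero pairs in $\mathcal L$. Then $\dim\mathcal L\le(2\pi)^{-1}\int_0^1\tr\Lambda\,ds$.
\end{lemma}

\begin{proof}
Put $h=f+R^*\psi/2$, so that $(D-\Lambda/2)\psi=Rh$. Let $V(s)$ be the unitary solution of $DV=\Lambda V/2$, $V(0)=I$. Set $\chi=V^*\psi$ and $\Lambda_1=V^*\Lambda V$. Then
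\begin{equation}\label{eq:ode1}
D\chi=V^*Rh,\qquad \int_0^1\|h\|^2ds<\frac14\int_0^1\la\Lambda_1\chi,\chi\ra\,ds .
\end{equation}

The unit sphere of $\mathcal L$ is compact. Hence there is an orthogonal projection $\Pi$ of finite rank such that the inequality in \eqref{eq:ode1} remains true when $\chi$ is replaced by $y=\Pi\chi$. On the range of $\Pi$ put $M=\Pi\Lambda_1\Pi+\varepsilon$, $\varepsilon>0$. Since $\|M^{-1/2}\Pi V^*R\|\le1$, we have
\begin{equation}\label{eq:ode2}
\int_0^1\la M^{-1}Dy,Dy\ra\,ds<\frac14\int_0^1\la My,y\ra\,ds .
\end{equation}
In particular, the functions $y$ form a space of dimension $\dim\mathcal L$.

Let $U(s,z)$, $z\in\R$, be the unitary solution of $DU=zMU$, $U(0,z)=I$. In the space $L_2$ with the weight $M$, consider the self-adjoint operator $M^{-1}D$ with the boundary condition $y(1)=U(1,-1/2)y(0)$. Our functions vanish at both ends and so belong to its domain. By \eqref{eq:ode2}, this operator has at least $\dim\mathcal L$ eigenvalues in $(-1/2,1/2)$.

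The multiplicity of its eigenvalue $z$ equals the multiplicity of the eigenvalue $1$ of the matrix $S(z)=U(1,-1/2)^*U(1,z)$. We have $S(-1/2)=I$ and
\[
-iS(z)^*S'(z)=\int_0^1U(s,z)^*M(s)U(s,z)\,ds>0 .
\]
Thus the eigenphases of $S(z)$ can be chosen as continuous strictly increasing functions which vanish at $z=-1/2$. Their sum at $z=1/2$ equals $\int_0^1\tr M\,ds$. A phase with the final value $\theta$ meets at most $\theta/2\pi$ positive multiples of $2\pi$. Consequently
\[
2\pi\dim\mathcal L\le\int_0^1\tr M\,ds\le\int_0^1\tr\Lambda\,ds+\varepsilon\operatorname{rank}\Pi ,
\]
and it remains to let $\varepsilon\to0$.
\end{proof}

\medskip

{\bf 2.2.}
For a real polynomial $\sigma$ on $\R^2$, we denote by $n_-(\sigma,\Omega)$ the supremum of the dimensions of subspaces of $C_0^\infty(\Omega)$ on which the form
\[
\sigma[u]=\int_{\R^2}\sigma(\xi)|\hat u(\xi)|^2d\xi
\]
is negative definite. Here $\hat u$ is the unitary Fourier transform. We write $\zeta=\xi_1+i\xi_2$.

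Let $T$ be a bounded operator in a Hilbert space $\mathcal H$ whose self-commutator $[T^*,T]=T^*T-TT^*$ is non-negative and of trace class. We say that $\sigma$ is {\it represented} by $T$ if the following holds. There are a factorization $[T^*,T]=\Gamma^*\Gamma$, $\Gamma:\mathcal H\to\mathcal G_0$, and polynomials $a(\xi)$, $b(\xi)$ with values in $\mathcal H$ and $c(\xi)$ with values in $\mathcal G_0$, such that
\begin{equation}\label{eq:rel}
(\bar\zeta-T^*)a-(\zeta-T)b=\Gamma^*c
\end{equation}
and
\begin{equation}\label{eq:sym}
\sigma=\|c\|^2+\|b\|^2-\|a\|^2 .
\end{equation}

\begin{theorem}\label{area}
Let $\Omega\subset\R^2$ be a simply connected domain of finite area. If $\sigma$ is represented by $T$, then
\[
n_-(\sigma,\Omega)\le\frac{|\Omega|}{4\pi}\,\tr\,[T^*,T].
\]
\end{theorem}

\begin{proof}
Write $T=X+iY$ with self-adjoint $X$, $Y$, and put $G=2^{-1/2}\Gamma$. Then $[X,Y]=-iG^*G$. For $u\in C_0^\infty(\Omega)$, we set
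\[
w_1=(a+b)(D)u,\qquad w_2=-i(a-b)(D)u,\qquad g=-i\sqrt2\,c(D)u .
\]
These functions vanish outside the support of $u$. Relations \eqref{eq:rel} and \eqref{eq:sym} give
\begin{equation}\label{eq:curl}
(D_1-X)w_2-(D_2-Y)w_1=G^*g
\end{equation}
and
\begin{equation}\label{eq:form}
2\sigma[u]=\int_\Omega\big(\|g\|^2-2\Im\la w_1,w_2\ra\big)\,dx .
\end{equation}

Let $u$ range over a finite-dimensional space $\mathcal L$ on which $\sigma[u]$ is negative definite. The domain $\Omega$ is diffeomorphic to an open square. Hence there is a smooth embedding $\gamma:[0,1]^2\to\Omega$, with Jacobian $J(s,t)>0$, such that the supports of all $u\in\mathcal L$ lie in $\gamma((0,1)^2)$. Put
\[
A_s=X\partial_s\gamma_1+Y\partial_s\gamma_2,\qquad
w_s=(w_1\circ\gamma)\,\partial_s\gamma_1+(w_2\circ\gamma)\,\partial_s\gamma_2,
\]
and define $A_t$, $w_t$ in the same way. The chain rule and \eqref{eq:curl} yield
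\begin{gather*}
[D_s-A_s,D_t-A_t]=-iJG^*G,\\
(D_s-A_s)w_t-(D_t-A_t)w_s=JG^*g\circ\gamma,\qquad
\Im\la w_s,w_t\ra=J\,\Im\la w_1,w_2\ra\circ\gamma .
\end{gather*}

We now remove $A_t$ by a unitary transformation. Define $W(s,t)$ by $W(0,0)=I$, by the equation $D_sW=A_sW$ for $t=0$ and by the equation $D_tW=A_tW$ everywhere. Then
\[
W^*(D_t-A_t)W=D_t,\qquad W^*(D_s-A_s)W=D_s-B(s,t),
\]
where $B=B^*$ and $B(s,0)=0$. With the notation $K=J^{1/2}GW$, the commutation relation above means that $\partial_tB=K^*K$. The functions $v_s=W^*w_s$, $v_t=W^*w_t$ and $\tilde g=J^{1/2}g\circ\gamma$ vanish near the boundary of the square and satisfy
\begin{equation}\label{eq:curl1}
(D_s-B)v_t=D_tv_s+K^*\tilde g .
\end{equation}

Let us set
\[
\varphi(s,t)=\int_0^tv_t(s,t')\,dt',\qquad \psi(s)=\varphi(s,1),\qquad f=\tilde g-K\varphi .
\]
The function $\varphi$ vanishes near the sides $s=0$ and $s=1$. We regard $f(s,\cdot)$ as an element of $\mathcal G=L_2((0,1);\mathcal G_0)$ and define $R(s)f=\int_0^1K^*f\,dt$. Then $\Lambda(s)=R(s)R(s)^*$ equals $B(s,1)$, and
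\begin{equation}\label{eq:tr}
\int_0^1\tr\Lambda\,ds=\tr G^*G\iint J\,ds\,dt\le\frac{|\Omega|}2\,\tr\,[T^*,T].
\end{equation}
It follows from \eqref{eq:curl1} that $\partial_t\big((D_s-B)\varphi\big)=D_tv_s+K^*f$. Integrating over $t$, we see that $\psi$ and $f$ satisfy \eqref{eq:ode}.

It remains to express $\sigma[u]$ in terms of $\psi$ and $f$. Let $e(t)=\int_0^1\la(D_s-B)\varphi,\varphi\ra\,ds$. Using \eqref{eq:curl1} again, we find that
\[
e'(t)=\int_0^1\big(2\Re\la D_tv_s,\varphi\ra+2\Re\la\tilde g,K\varphi\ra-\|K\varphi\|^2\big)\,ds .
\]
The sum of the last two terms of the integrand is $\|\tilde g\|^2-\|f\|^2$. After integration by parts in $t$, the first term becomes $-2\Im\la v_s,v_t\ra$. Moreover, $e(0)=0$ and $e(1)=\int_0^1\la Rf,\psi\ra\,ds$. In view of \eqref{eq:form}, we obtain the identity
\begin{equation}\label{eq:id}
2\sigma[u]=\int_0^1\big(\|f\|_{\mathcal G}^2+\la Rf,\psi\ra\big)\,ds .
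\end{equation}

By \eqref{eq:id}, the linear mapping $u\mapsto(\psi,f)$ is injective on $\mathcal L$, and its range satisfies the assumptions of Lemma~\ref{ode}. That lemma and estimate \eqref{eq:tr} give the result.
\end{proof}

\begin{remark}
Let $T$ be $k$ times the unilateral shift, and let $e_0$ be a unit vector in the kernel of $T^*$. Then $\Gamma=k\la\cdot,e_0\ra$, $a=ke_0$, $b=0$, $c=\bar\zeta$ represent $|\xi|^2-k^2$. In this case Theorem~\ref{area} is the non-strict form of the inequality of \cite{TW}.
\end{remark}

\section{Polynomials in the Laplace operator}

{\bf 3.1.}
Throughout this section $E=|\xi|^2=\zeta\bar\zeta$. Let us fix numbers
\[
0\le\alpha_1<\beta_1<\alpha_2<\dots<\alpha_m<\beta_m
\]
and put $P_0(E)=\prod_j(E-\alpha_j)$, $P_1(E)=\prod_j(E-\beta_j)$. Since the zeros interlace, all residues of $P_1/P_0$ are negative. Therefore
\begin{equation}\label{eq:det}
P_1(E)/P_0(E)=1-\la(E-A)^{-1}v,v\ra,\qquad A=\operatorname{diag}(\alpha_1,\dots,\alpha_m),
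\end{equation}
for some $v\in\C^m$. In other words, $P_1/P_0$ is the perturbation determinant for the pair $A$, $B=A+\la\cdot,v\ra v$. Comparing the terms of order $E^{-1}$ in \eqref{eq:det}, we get the trace formula
\begin{equation}\label{eq:trf}
\tr(B-A)=\|v\|^2=\sum_{j=1}^m(\beta_j-\alpha_j).
\end{equation}

Let $\mathcal H=\ell_2(\Z;\C^m)$. We denote by $xe_n$ the sequence whose only non-zero term is $x\in\C^m$ in the place $n$. Define a weighted shift by
\begin{equation}\label{eq:T}
T(xe_n)=(B^{1/2}x)e_{n+1}\quad(n\ge0),\qquad T(xe_n)=(A^{1/2}x)e_{n+1}\quad(n<0).
\end{equation}
Shifts with increasing weights are standard examples of operators with a non-negative self-commutator (see \cite{MP}). In our case $[T^*,T]$ acts as $B-A$ in the place $n=0$ and vanishes in the others. Thus $[T^*,T]=\Gamma^*\Gamma$ for $\Gamma=\la\cdot,ve_0\ra$.

\begin{lemma}\label{osc}
The polynomial $P_0(E)P_1(E)$ is represented by operator \eqref{eq:T}. If $\alpha_1=0$, then so is $P_0(E)P_1(E)/E$.
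\end{lemma}

\begin{proof}
The vector $x(E)=P_0(E)(E-A)^{-1}v$ is a polynomial in $E$. Put
\[
a=\zeta x\,e_0,\qquad b=-(A^{1/2}x)e_{-1},\qquad c=P_0(E).
\]
In the left-hand side of \eqref{eq:rel} the terms with $e_{-1}$ cancel. What remains is $((E-A)x)e_0=P_0\,ve_0=\Gamma^*c$. By \eqref{eq:det},
\[
|c|^2+\|b\|^2-\|a\|^2=P_0^2-\la(E-A)x,x\ra=P_0P_1 .
\]
If $\alpha_1=0$, then $P_0$ and all components of $A^{1/2}x$ are divisible by $E$. Hence $a/\zeta$, $b/\zeta$, $c/\zeta$ are polynomials, and they represent $P_0P_1/E$.
\end{proof}

\medskip

{\bf 3.2.}
Multiplying $a$, $b$, $c$ by a complex polynomial $r(\xi)$, we multiply $\sigma$ by $|r|^2$. This takes care of non-real and of double zeros of $p$. A negative zero gives a factor $E+\varkappa$, $\varkappa>0$, which is not of the form $|r|^2$. To include such factors we have to change the operator $T$.

\begin{lemma}\label{eva}
Let $\sigma$ be represented by operator \eqref{eq:T}, and let $q(E)=\sum_{j=0}^lq_jE^j$ where all $q_j>0$. Then $q(E)\sigma$ is represented by an operator $T_q$ such that $\tr\,[T_q^*,T_q]=\tr(B-A)$.
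\end{lemma}

\begin{proof}
For any $\mathcal H$-valued polynomial $\phi$, the triple
\begin{equation}\label{eq:triv}
\big((\zeta-T)\phi,\ (\bar\zeta-T^*)\phi,\ \Gamma\phi\big)
\end{equation}
satisfies \eqref{eq:rel}. If $(a,b,c)$ is any solution of \eqref{eq:rel}, then
\[
\la c,\Gamma\phi\ra+\la b,(\bar\zeta-T^*)\phi\ra-\la a,(\zeta-T)\phi\ra=0 .
\]
This applies also to triple \eqref{eq:triv} itself. Hence adding \eqref{eq:triv} to a solution does not change expression \eqref{eq:sym}.

Let $(a,b,c)$ represent $\sigma$, and let $\mathbf T$, $\boldsymbol\Gamma$ be the orthogonal sums of $l+1$ copies of $T$, $\Gamma$. The triples $q_j^{1/2}\zeta^j(a,b,c)$, $j=0,\dots,l$, together represent $q\sigma$ by $\mathbf T$. The difference $T^j-\zeta^j$ is divisible by $\zeta-T$. Adding triples \eqref{eq:triv}, we therefore obtain a representation $(\mathbf a,\mathbf b,\mathbf c)$ of $q\sigma$ in which
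\[
\mathbf a=\iota a,\qquad \iota h=(q_j^{1/2}T^jh)_{j=0}^l .
\]

The range $\mathcal M$ of $\iota$ is closed because $q_0>0$, and it is invariant under $\mathbf T$. Let $\Pi$ be the orthogonal projection onto $\mathcal M$, $\Pi^\perp=I-\Pi$ and $T_q=\mathbf T|_{\mathcal M}$. Then $T_q^*=\Pi\mathbf T^*|_{\mathcal M}$, so that
\[
[T_q^*,T_q]=\Gamma_q^*\Gamma_q,\qquad \Gamma_qy=(\boldsymbol\Gamma y,\ \Pi^\perp\mathbf T^*y).
\]
We apply $\Pi$ to relation \eqref{eq:rel} for $\mathbf T$. Since $\mathbf a\in\mathcal M$, this gives
\[
(\bar\zeta-T_q^*)\mathbf a-(\zeta-T_q)\Pi\mathbf b
=\Pi\boldsymbol\Gamma^*\mathbf c-\Pi\mathbf T\Pi^\perp\mathbf b
=\Gamma_q^*(\mathbf c,-\Pi^\perp\mathbf b).
\]
For the triple $\mathbf a$, $\Pi\mathbf b$, $(\mathbf c,-\Pi^\perp\mathbf b)$, expression \eqref{eq:sym} is again $q\sigma$.

Finally we calculate the trace. The space $\mathcal M$ is the orthogonal sum of the $m$-dimensional spaces $\mathcal M_n=\iota(\C^me_n)$, and $T_q$ maps $\mathcal M_n$ into $\mathcal M_{n+1}$. Let $\omega_n$ be the square of the Hilbert--Schmidt norm of this mapping. The non-negative operator $[T_q^*,T_q]$ preserves every $\mathcal M_n$ and has the trace $\omega_n-\omega_{n-1}$ there.

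For $n\ge0$ we have $\|\iota(xe_n)\|^2=\la q(B)x,x\ra$, and $T_q$ acts on $x$ as $B^{1/2}$. Since $B^{1/2}$ commutes with $q(B)$, we see that $\omega_n=\tr B$. In the same way, $\omega_n=\tr A$ for $n<-l$. Summation over $n$ completes the proof.
\end{proof}

Thus, the passage to an invariant subspace lowers the trace by the factor $l+1$. This effect is familiar from the Berger--Shaw theorem \cite{BS}.

\medskip

{\bf 3.3.}
Let $p$ be a non-constant real polynomial with positive leading coefficient. We denote by $H$ the Friedrichs extension of $p(-\Delta)$ from $C_0^\infty(\Omega)$. If $|\Omega|<\infty$, then the spectrum of $H$ is discrete, and the number of its eigenvalues below $\lambda$ equals $n_-(p(E)-\lambda,\Omega)$.

\begin{theorem}\label{main}
Let $\Omega\subset\R^2$ be an open set of finite area, all of whose components are simply connected. Then inequality \eqref{eq:main} holds for all $\lambda\in\R$.
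\end{theorem}

\begin{proof}
Both sides are additive over the components, so we may suppose that $\Omega$ is connected. The right-hand side is continuous in $\lambda$. It is therefore enough to estimate $n_-(p(E)-\lambda,\Omega)$. Let us factorize
\[
p(E)-\lambda=P(E)\,q(E)\,|r(\xi)|^2 .
\]
Here $P$ is monic and has simple zeros exactly at the positive zeros of $p-\lambda$ of odd multiplicity. The polynomial $q$ is the product of the linear factors corresponding to the negative zeros; its coefficients are positive. What is left is a positive constant, a power of $E=|\zeta|^2$, squares of real linear factors and pairs of complex conjugate factors. This has the form $|r(\xi)|^2$.

If $P=1$, then $n_-=0$. Otherwise the set of $E>0$ where $P(E)<0$ is a union of intervals $(\alpha_j,\beta_j)$ as in subs.~3.1. Up to a finite set, it is the set where $p(E)<\lambda$. We have $P=P_0P_1$ if $\deg P$ is even. If $\deg P$ is odd, then $\alpha_1=0$ and $P=P_0P_1/E$.

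By Lemmas~\ref{osc} and \ref{eva}, the polynomial $Pq$ is represented by $T_q$, and hence so is $p(E)-\lambda$. According to \eqref{eq:trf}, $\tr\,[T_q^*,T_q]=\sum_j(\beta_j-\alpha_j)$. Now we apply Theorem~\ref{area}.
\end{proof}

The constant in \eqref{eq:main} cannot be diminished for any $p$, $\lambda$ and shape of $\Omega$. Indeed, if $\Omega$ is replaced by $k\Omega$ and $k\to\infty$, then the two sides are asymptotically equal by the semiclassical Weyl law.

\section{Operators of the fourth order}

{\bf 4.1.}
Let $p(E)=E^2-\tau E$, $\tau>0$. The measure in \eqref{eq:main} equals $\sqrt{\tau^2+4\lambda}$ for $-\tau^2/4\le\lambda\le0$ and $(\tau+\sqrt{\tau^2+4\lambda})/2$ for $\lambda\ge0$. Solving \eqref{eq:main} for $\lambda$, we arrive at the following assertion.

\begin{corollary}\label{plate}
Let $\Omega$ be as in Theorem~$\ref{main}$, and put $s_j=4\pi j/|\Omega|$. Then the eigenvalues of the clamped plate operator $\Delta^2+\tau\Delta$ satisfy
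\[
\lambda_j\ge(s_j^2-\tau^2)/4\quad\text{if } s_j\le\tau,\qquad
\lambda_j\ge s_j^2-\tau s_j\quad\text{if } s_j\ge\tau .
\]
\end{corollary}

\medskip

{\bf 4.2.}
Let $n>0$, $n\ne1$, be a constant. A number $k>0$ is a transmission eigenvalue of a bounded domain $\Omega$ if the problem
\begin{equation}\label{eq:te}
(\Delta+k^2)(\Delta+nk^2)u=0,\qquad u\in H^2_0(\Omega),
\end{equation}
has a non-trivial solution (see \cite{CGH}). We enumerate these numbers in increasing order and repeat each of them according to the dimension of the space of solutions. Problem \eqref{eq:te} is quadratic in $k^2$, but for star-shaped domains its real spectrum can be counted by the variational principle.

\begin{theorem}\label{trans}
Let $\Omega\subset\R^2$ be a bounded star-shaped domain. Then
\begin{equation}\label{eq:trans}
k_j^2\ge\frac{4\pi j}{|n-1|\,|\Omega|},\qquad j=1,2,\ldots
\end{equation}
The ratio of the two sides tends to $1$ as $j\to\infty$.
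\end{theorem}

\begin{proof}
We may suppose that $k\Omega\subset k'\Omega$ for $k<k'$. Let $p(E)=(E-1)(E-n)$, and let $\mu_j(k)$ be the eigenvalues of $p(-\Delta)$ in $k\Omega$. By scaling, the multiplicity of $k$ in \eqref{eq:te} is the number of $j$ such that $\mu_j(k)=0$. The functions $\mu_j$ are continuous and non-increasing. They are positive for small $k$ and tend to $\min p<0$ as $k\to\infty$.

Let us check that they decrease strictly. Suppose that $\mu_j(k)=\mu_j(k')$ where $k<k'$. In the span of the first $j$ eigenfunctions in $k\Omega$, choose $u\ne0$ orthogonal to the first $j-1$ eigenfunctions in $k'\Omega$. By the variational principle, $u$ is an eigenfunction in $k'\Omega$, and so it is real analytic there. This is impossible because $u$ vanishes on the non-empty open set $k'\Omega\setminus\overline{k\Omega}$.

Thus $\mu_j$ has exactly one zero, and this zero is $k_j$. The domain $k_j\Omega$ is simply connected. Theorem~\ref{main} for $\lambda=0$ now gives $j\le k_j^2|\Omega|\,|n-1|/4\pi$. The last assertion is the semiclassical Weyl law for the number of negative $\mu_j(k)$.
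\end{proof}

\section{Systems}

{\bf 5.1.}
Here we consider Hermitian matrix symbols of arbitrary size,
\begin{equation}\label{eq:sys}
\sigma(\xi)=|\xi|^2I+A_1\xi_1+A_2\xi_2+A_0 .
\end{equation}
The number $n_-(\sigma,\Omega)$ is defined as before, by the form $\sigma[u]=\int\la\sigma\hat u,\hat u\ra\,d\xi$. Let $\nu(\xi)$ be the number of negative eigenvalues of $\sigma(\xi)$, and put
\[
\rho(\sigma)=(2\pi)^{-2}\int_{\R^2}\nu(\xi)\,d\xi .
\]
Inequality \eqref{eq:P} would imply that $n_-(\sigma,\Omega)\le|\Omega|\rho(\sigma)$. The following version of P\'olya's tiling argument gives an upper bound.

\begin{lemma}\label{pack}
Suppose that the translates of $\Omega$ by a lattice with the cell area $S$ are disjoint. Then $n_-(\sigma,\Omega)\le S\rho(\sigma)$.
\end{lemma}

\begin{proof}
Let $u\in C_0^\infty(\Omega)$. The Fourier transform of $\la\sigma\hat u,\hat u\ra$ is supported in the set $\Omega-\Omega$, which contains no non-zero point of the lattice. By the Poisson formula,
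\[
\sigma[u]=(2\pi)^2S^{-1}\sum_\eta\la\sigma\hat u,\hat u\ra(\eta+\theta)
\]
for every $\theta\in\R^2$, where $\eta$ runs over the dual lattice. Hence $n_-(\sigma,\Omega)\le\sum_\eta\nu(\eta+\theta)$. It remains to average over $\theta$.
\end{proof}

\medskip

{\bf 5.2.}
A lower bound comes from families of translates of $\Omega$ any two of which intersect. We first construct a matrix Schr\"odinger operator which has only one negative eigenvalue, although each of these translates supports a function of negative energy. Then we make its coefficients constant by treating the position as an internal variable.

\begin{proposition}\label{lower}
Let $\Omega$ be a bounded domain, and let $\Theta$ be a compact set such that $\Theta-\Theta\subset\Omega-\Omega$. Then for every $S\in(0,|\Theta|)$ there is a symbol \eqref{eq:sys} such that $n_-(\sigma,\Omega)>S\rho(\sigma)$.
\end{proposition}

\begin{proof}
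By compactness, there is a smooth connected domain $\Omega'$, $\overline{\Omega'}\subset\Omega$, such that $\Theta-\Theta\subset\Omega'-\Omega'$. Let $0<2\delta<\operatorname{dist}(\Omega',\partial\Omega)$. Denote by $\Theta_1,\dots,\Theta_m$ those closed squares of a grid with step $\delta$ which meet $\Theta$, and pick $\theta_i\in\Theta_i\cap\Theta$. Then $m\delta^2\ge|\Theta|$. The domains $\omega_i=\Omega'+\theta_i$ intersect pairwise, and
\begin{equation}\label{eq:incl}
\overline{\omega_i}-\Theta_i\subset\Omega .
\end{equation}

Let $\mu$ be the first Dirichlet eigenvalue of $-\Delta$ in $\Omega'$, and let $\varphi_i$ be the positive normalized eigenfunction in $\omega_i$, extended by zero. All the scalar products $(\varphi_i,\varphi_j)$ are positive. We introduce the constant matrix $V$ with the elements
\[
V_{ij}=\delta_{ij}/2-(\varphi_i,\varphi_j)^{-1}
\]
and consider, for $\varepsilon>0$, the form
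\[
\ell[w]=\int\big(|\nabla w|^2-\mu|w|^2+\varepsilon\la Vw,w\ra\big)\,dy,\qquad w=(w_1,\dots,w_m),\quad w_i\in H_0^1(\omega_i).
\]

For $\varepsilon=0$ this form is non-negative. Its kernel is spanned by $\varphi_i\mathbf e_i$, where $\mathbf e_i$ is the standard basis of $\C^m$. The matrix of $V$ on this kernel has the elements $\delta_{ij}/2-1$. Its eigenvalues are $1/2-m$ and $1/2$, the latter of multiplicity $m-1$. Hence the second eigenvalue of $\ell$ is positive for small $\varepsilon$. We fix such an $\varepsilon$. Since $\ell[\varphi_i\mathbf e_i]=-\varepsilon/2$, there are normalized $\psi_i\in C_0^\infty(\omega_i)$ such that $\ell[\psi_i\mathbf e_i]\le-\varepsilon/4$.

Let $Q$ be an open square containing all $\overline{\omega_i}$. Put
\[
W(y)=\varepsilon V-\mu I+M\operatorname{diag}\big(\mathbf 1_{Q\setminus\omega_i}(y)\big).
\]
As $M\to\infty$, the forms of the Neumann operators $-\Delta+W$ in $Q$ increase to $\ell$. Their resolvents are compact, so their eigenvalues converge to those of $\ell$. We fix $M$ for which the second eigenvalue is positive. Then, for every $\xi\in\R^2$, the operator $(D_y+\xi)^2+W$ with periodic conditions on $\partial Q$ has at most one negative eigenvalue.

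Let $\Pi_R$ be the orthogonal projection in $L_2(Q;\C^m)$ onto the trigonometric polynomials with frequencies $|\eta|\le R$. On its range we define
\[
\sigma(\xi)=\Pi_R\big((D_y+\xi)^2+W\big)\Pi_R .
\]
This symbol has the form \eqref{eq:sys}. We have $\nu(\xi)\le1$ for all $\xi$ and $\nu(\xi)=0$ for $|\xi|>R+\|W\|_\infty^{1/2}$. Therefore
\begin{equation}\label{eq:rho}
\rho(\sigma)\le(4\pi)^{-1}R^2(1+o(1)),\qquad R\to\infty .
\end{equation}
The form of $\sigma$ is the restriction of
\[
\mathbf s[u]=\int_{\R^2}\int_Q\big(|(\nabla_x+\nabla_y)u|^2+\la W(y)u,u\ra\big)\,dy\,dx
\]
to the functions $u(x,y)$ such that $\Pi_Ru=u$.

It remains to construct a negative subspace. Let $\delta'<\delta$, and let $\chi_i$ be a smooth function supported in the interior of $\Theta_i$ and equal to $1$ on a square with side $\delta'$. We take
\[
u(x,y)=\sum_{i=1}^m\psi_i(y)f_i(y-x)\mathbf e_i,\qquad
f_i(\theta)=\chi_i(\theta)\sum_\kappa c_{i\kappa}\,e^{\sqrt{-1}\,\kappa\cdot\theta},
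\]
where $\kappa\in(2\pi/\delta')\Z^2$ and $|\kappa|\le R\delta'/\delta$. By \eqref{eq:incl}, $u$ vanishes for $x$ outside a compact subset of $\Omega$. The functions $f_i(y-x)$ have disjoint supports and are annihilated by $\nabla_x+\nabla_y$. Passing to the variables $y$ and $y-x$, we find that
\[
\mathbf s[u]=\sum_i\ell[\psi_i\mathbf e_i]\,\|f_i\|^2\le-\frac\varepsilon4\|u\|^2,\qquad
\|u\|^2=\sum_i\|f_i\|^2\ge\delta'^2\sum_{i,\kappa}|c_{i\kappa}|^2 .
\]

If $|\eta|>R$, then $|\eta-\kappa|\ge(1-\delta'/\delta)|\eta|$. Integration by parts in $y$ shows that $I-\Pi_R$, applied to the term of $u$ with the coefficient $c_{i\kappa}$, has the norm $O(R^{-2})|c_{i\kappa}|$, uniformly in $\kappa$. There are $O(R^2)$ terms. Hence $\|u-\Pi_Ru\|=O(R^{-1})\|u\|$.

The projection $\Pi_R$ commutes with $\nabla_x+\nabla_y$ and does not enlarge the support in $x$. Since $W$ is bounded, we obtain $\mathbf s[\Pi_Ru]\le-\varepsilon\|u\|^2/8$ for large $R$. Counting the coefficients $c_{i\kappa}$, we conclude that
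\[
n_-(\sigma,\Omega)\ge m\delta^2(\delta'/\delta)^4(4\pi)^{-1}R^2(1+o(1)).
\]
We choose $\delta'$ so that $|\Theta|(\delta'/\delta)^4>S$ and compare this with \eqref{eq:rho}.
\end{proof}

\medskip

{\bf 5.3.}
Let $C(\Omega)$ be the smallest constant such that $n_-(\sigma,\Omega)\le C(\Omega)|\Omega|\rho(\sigma)$ for all symbols \eqref{eq:sys}.

If $\Omega$ is convex, then Proposition~\ref{lower} applies to every compact subset of $\Omega_*=(\Omega-\Omega)/2$, because $\Omega_*-\Omega_*=\Omega-\Omega$. Hence $C(\Omega)\ge|\Omega_*|/|\Omega|$. By the Brunn--Minkowski theorem, this ratio exceeds $1$ unless $\Omega$ has a center of symmetry.

For a triangle, $\Omega_*$ is a centrally symmetric hexagon of area $3|\Omega|/2$. Its translates by a suitable lattice tile the plane. The translates of $\Omega$ by this lattice are disjoint, since $\Omega$ and $\Omega_*$ have the same difference set. So Lemma~\ref{pack} gives the opposite inequality $C(\Omega)\le3/2$.

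Finally, let $\Omega$ be the cross formed by the rectangles $(-1,1)\times(-h,h)$ and $(-h,h)\times(-1,1)$. Then $\Omega-\Omega$ contains $(-1,1)^2$, and we can take for $\Theta$ any closed square with side less than $1$ parallel to the axes. Since $|\Omega|<8h$, we get $C(\Omega)>(8h)^{-1}$.

Let us collect these facts.

\begin{theorem}\label{syst}
Inequality \eqref{eq:P} fails for some system \eqref{eq:sys} on every bounded convex plane domain without a center of symmetry. For a triangle, $C(\Omega)=3/2$. The constants $C(\Omega)$ are unbounded in the class of bounded star-shaped polygons.
\end{theorem}

\end{document}
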